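\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\Id{\mathrm{Id}}
\newcommand\FL{\mathrm{FL}}
\newcommand\FR{\mathrm{FR}}
\newcommand\FF{\mathrm{FF}}
\newcommand\cD{\mathcal{D}}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\WF{\operatorname{WF}}
\newcommand\Op{\operatorname{Op}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral measure by iteration of Hadamard's parametrix]{Spectral Measure on Non-Trapping Asymptotically Hyperbolic Manifolds by Iteration of Hadamard's Parametrix}
\author{Claude}
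\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Hassell determined the kernel of the microlocalized spectral measure of $(\Delta-n^2/4)_+^{1/2}$ on a non-trapping asymptotically hyperbolic manifold. They started from a global description of the high energy resolvent as a Lagrangian distribution. We give a proof that needs no such description. Hadamard's parametrix is cut off near the diagonal, before conjugate points appear, and the non-trapping hypothesis makes a fixed power of its error negligible. A Neumann series then gives the resolvent, and a rescaling argument gives its regularity at infinity.

The pointwise bounds, the restriction theorem and the spectral multiplier theorem follow. We also correct a boundary regularity statement at low energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^\circ,g)$ be an asymptotically hyperbolic manifold of dimension $n+1\ge2$ with positive Laplacian $\Delta$, and put
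\[
L=\Delta-n^2/4,\qquad P=L_+^{1/2}.
\]
Suppose that no geodesic is trapped and that the bottom of the continuous spectrum is not a resonance. Chen and Hassell \cite{CH2} showed that the spectral measure $dE_P(\la)$ then behaves, after microlocalization, like that of hyperbolic space. From this they deduced a restriction theorem and a spectral multiplier theorem. Their proof rests on the global parametrix of \cite{CH1}. Here we prove these results directly.

\subsection{Asymptotically hyperbolic manifolds}
The manifold $X^\circ$ is the interior of a compact connected manifold $X$ with boundary defining function $x$. In a collar of the boundary,
\begin{equation}\label{metric}
g=\frac{dx^2+h(x,y,dy)}{x^2},
\end{equation}
where $h$ is a smooth family of metrics on $\partial X$. The metric $\bar g=x^2g$ is smooth on $X$. \emph{Non-trapping} means that every geodesic tends to $\partial X$ in both directions. \emph{Cartan--Hadamard} means simply connected with nonpositive sectional curvature.

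Kernels are functions of $(z,z')$, taken with respect to Riemannian measure, and $d=d(z,z')$ is the Riemannian distance. Let $r$ be a symmetric function on $X^2$ which equals $(x^2+x'^2+\operatorname{dist}_{h(0)}(y,y')^2)^{1/2}$ near the diagonal of $\partial X$ (the \emph{boundary diagonal}) and is smooth and positive elsewhere. Thus $r\asymp x+x'+\operatorname{dist}_{\bar g}(z,z')$. Introducing polar coordinates around the boundary diagonal gives the double space $X^2_0$. Its faces $\FF,\FL,\FR$ have defining functions $r$, $\rho_L=x/r$ and $\rho_R=x'/r$. We write
\[
\varrho=\rho_L\rho_R=xx'/r^2,\qquad s=n/2-i\la .
\]

\subsection{The spectral measure}
Let $R(\la)=(L-\la^2)^{-1}$, continued from $\Im\la>0$. Absence of a resonance at the bottom of the spectrum means that $R$ is holomorphic at $0$. The kernel of $R$ is symmetric, and Stone's formula reads
\begin{equation}\label{stone}
dE_P(\la)=\frac{\la}{\pi i}\big(R(\la)-R(-\la)\big)=\frac{2\la}{\pi}\Im R(\la),\qquad\la>0 .
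\end{equation}
The model to keep in mind is $\HH^3$, where $R=e^{i\la d}/(4\pi\sinh d)$.

\subsection{Earlier work}
Mazzeo and Melrose \cite{MM} constructed $R(\la)$ for bounded $\la$. For large $\la$, Melrose, S\'a Barreto and Vasy \cite{MSV} treated small perturbations of $\HH^{n+1}$, using $d$ as a phase function, and Wang \cite{W} extended this to the Cartan--Hadamard case. To allow conjugate points, Chen and Hassell \cite{CH1} and S\'a Barreto and Wang \cite{SW} construct a parametrix along the whole geodesic flow-out. In \cite{CH2}, a microlocal partition modelled on \cite{GHS,HZ} then discards all but the part near the diagonal.

We never construct the part that is discarded. No Lagrangian or intersecting Lagrangian calculus is used, no normal operator is inverted at high energy, and no high energy resolvent estimate is assumed. The main results that we quote are the theorem of Mazzeo and Melrose for bounded $\la$, Hadamard's local expansion, and propagation of singularities in the interior.

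Several ideas are borrowed. The partition, and the form of the results, come from \cite{CH2,GHS,HZ}. The use of $d$ as a phase up to infinity is from \cite{MSV}. The rescaled geodesic flow and Lemma~\ref{lem:CH} are known \cite{MSV,GGSU,W}; we include short proofs. Iterating an error until the geometry removes it is the idea behind the gluing method of Datchev and Vasy \cite{DV}. Sections~\ref{sec:restr} and~\ref{sec:mult} are versions of the arguments of Stein and Tomas \cite{T} and of \cite{CGT,GHS}.

\subsection{Main results}
Throughout this subsection, $X$ is non-trapping and $R$ is holomorphic at $0$. The four theorems correspond to Theorems 3, 5, 6 and 8 of the arXiv version of \cite{CH2}.

\subsubsection{The kernel of the spectral measure}

\begin{theorem}\label{thm:main}
\textup{(i)} For $0\le\la\le1$,
\begin{equation}\label{low}
dE_P(\la)=\la\big(\varrho^{n/2+i\la}a(\la)-\varrho^{n/2-i\la}a(-\la)\big).
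\end{equation}
Here $a(\la,z,z')$ is uniformly bounded and holomorphic for $\la$ in a complex neighbourhood of $[-1,1]$, and $a(\la)\in C^\infty(X^2_0)+r^{n+2i\la}C^\infty(X^2)$ for real $\la\ne0$.

\textup{(ii)} There is a finite partition $\Id=\sum_kQ_k(\la)$ by semiclassical pseudodifferential operators, uniformly bounded on $L^p$ for $1\le p\le\infty$, such that for $\la\ge1$
\begin{equation}\label{high}
Q_k(\la)\,dE_P(\la)\,Q_k(\la)^*=\sum_\pm\Big(\la^ne^{\pm i\la d}b_\pm+\varrho^{n/2\pm i\la}a_\pm+(xx')^{n/2\pm i\la}\tilde a_\pm\Big).
\end{equation}
Here $a_\pm\in\la^{-\infty}C^\infty([0,1]_{1/\la}\times X^2_0)$, $\tilde a_\pm\in\la^{-\infty}C^\infty([0,1]_{1/\la}\times X^2)$, and
\begin{align}
&|\partial_\la^jb_\pm|\le C_j\la^{-j}(1+\la d)^{-n/2}&&\text{for }d\le1,\label{bnear}\\
&b_\pm\in\la^{-n/2}\varrho^{n/2}C^\infty([0,1]_{1/\la}\times X^2_0)&&\text{for }d\ge1.\label{bfar}
\end{align}

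\textup{(iii)} If $X$ is Cartan--Hadamard, then \textup{(ii)} holds with the trivial partition.
\end{theorem}

\begin{remark}\label{rem:low}
Parts (ii) and (iii) are as in \cite{CH2}. In part (i), the arXiv version of \cite{CH2} asserts that $a$ is smooth on $X^2_0$. That omits a term of the Mazzeo--Melrose resolvent, and it is false in general; see Section~\ref{sec:low}. None of the estimates is affected.
\end{remark}

\begin{theorem}\label{thm:bounds}
For $0\le\la\le1$,
\[
|dE_P(\la)|\le\begin{cases}C\la^2,&d\le1,\\ C\la^2d\,(1+\la d)^{-1}e^{-nd/2},&d\ge1.\end{cases}
\]
For $\la\ge1$, $2/3\le\sigma/\la\le3/2$ and $j\ge0$,
\[
\big|Q_k(\sigma)\big(\partial_\la^jdE_P(\la)\big)Q_k(\sigma)^*\big|\le
\begin{cases}C_j\la^{n-j}(1+\la d)^{j-n/2},&d\le1,\\ C_j\la^{n/2}d^je^{-nd/2},&d\ge1.\end{cases}
\]
In the Cartan--Hadamard case the $Q_k$ may be omitted.
\end{theorem}

\subsubsection{Applications}

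\begin{theorem}\label{thm:restr}
Let $1\le p<2$ and $p_c=2(n+2)/(n+4)$. Then
\[
\|dE_P(\la)\|_{L^p\to L^{p'}}\le C_p\begin{cases}\la^2,&\la\le1,\\ \la^{(n+1)(1/p-1/p')-1},&\la\ge1,\ p\le p_c,\\ \la^{n(1/p-1/2)},&\la\ge1,\ p\ge p_c.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:mult}
Let $F\in H^\nu(\RR)$, $\nu>(n+1)/2$, be supported in $[-1,1]$, and let $1\le p<2$. Then $F(\alpha P)$ is bounded on $L^p+L^2$, uniformly for $0<\alpha\le1$.
\end{theorem}

In \cite{CH2} the last theorem has the further hypothesis that $X$ is Cartan--Hadamard.

\subsection{Outline and conventions}
Section~\ref{sec:geom} contains the geometry, and Section~\ref{sec:low} treats low energy. In Section~\ref{sec:res} we write $R=G+H$, where $G$ is explicit. Section~\ref{sec:reg} describes $H$ at infinity; it is there to give the smoothness of $a_\pm$ and $\tilde a_\pm$. In Section~\ref{sec:high} we show that microlocalization removes $H$, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}. The last two sections give the applications.

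A family depending on $\la$ is \emph{tame} in a function space if each seminorm is bounded by some power of $|\la|$. It is \emph{rapid} if each seminorm is $O(|\la|^{-\infty})$. A \emph{symbol} is a family with an expansion, in $C^\infty$, in powers $\la^{-j}$, $j\ge0$. For real $\la$, derivatives in $\la$ are included in these notions when the space is $C^\infty$; for holomorphic families Cauchy's estimates supply them. By the Gagliardo--Nirenberg inequalities, on compact sets,
\begin{equation}\label{interp}
\text{tame in }C^\infty\text{ and rapid in }L^1\quad\Longrightarrow\quad\text{rapid in }C^\infty .
\end{equation}

\section{The geometry of asymptotically hyperbolic manifolds}\label{sec:geom}

All constructions in this section are uniform, and smooth in the parameters, for compact smooth families of metrics.

\subsection{The size of the distance function}

\begin{lemma}\label{lem:dist}
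We have $e^{-d}\asymp\varrho$. A minimizing geodesic from $z$ to $z'$ lies in $\{w:r(z,w)\le Cr(z,z')\}$ and contains a point where $x\ge r(z,z')/C$.
\end{lemma}

\begin{proof}
If $r$ is small, go up to height $r$, across, and down. Otherwise join both points to a fixed compact set. This gives $d\le-\log\varrho+C$.

Conversely, a curve from $z$ to $z'$ that does not stay in the collar has length at least $-\log(xx')-C\ge-\log\varrho-C$. Suppose it stays in the collar, with maximal height $\bar x$. Use $(\dot x^2+|\dot y|^2)^{1/2}\ge(1-x/\bar x)|\dot x|+(x/\bar x)|\dot y|$. The length is then at least
\[
\log\frac{\bar x^2}{xx'}-2+\frac{\operatorname{dist}(y,y')}{C\bar x}\ \ge\ \log\frac{(\bar x+\operatorname{dist}(y,y'))^2}{xx'}-C'\ \ge\ -\log\varrho-C'' .
\]

For $w$ on a minimizing geodesic, additivity of $d$ now gives $r(z,w)\,r(w,z')\asymp x(w)\,r(z,z')$. The second claim follows because $r(w,z')\gtrsim x(w)$. For the third, take an endpoint if $x+x'\gtrsim r$, and otherwise a point which is $\bar g$-equidistant from $z$ and $z'$.
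\end{proof}

\begin{lemma}\label{lem:int}
\textup{(a)} If $\tau>n/2$, the kernel $\varrho^\tau$ is bounded on $L^2$.

\textup{(b)} Let $|\tau-n/2|\le1/4$, $m=\varrho^\tau$ and $\tilde m=(\varrho+x)m$. Then
\[
\int m(z,w)\,\tilde m(w,z')\,dg(w)\le Cm(z,z').
\]
\end{lemma}

\begin{proof}
(a) Summing over dyadic values $t\gtrsim x$ of $r$ gives $\int\varrho^\tau x'^{n/2}dg(z')\lesssim x^\tau\sum t^{n/2-\tau}\lesssim x^{n/2}$. Apply Schur's test.

(b) Put $r_1=r(z,w)$ and $r_2=r(w,z')$. The integral is
\[
(xx')^\tau\int(r_1r_2)^{-2\tau}\big(1+x'/r_2^2\big)\,x(w)^{2\tau-n}\,d\bar g(w).
\]
Where $\min(r_1,r_2)\asymp t$, we have $r_1r_2\gtrsim t\,r(z,z')$ and $r_2\gtrsim t+x'$. This set has measure $O(t^{2\tau+1})$ for $x(w)^{2\tau-n}d\bar g$. So we obtain $Cm\sum t\,(1+x'(t+x')^{-2})$, summed over dyadic $t\lesssim1$, and the sum is bounded.
\end{proof}

\subsection{The geodesic flow}
Write unit covectors in the collar as $\xi\,dx/x+\eta\cdot dy$, so that $\xi^2+x^2|\eta|_h^2=1$. The geodesic equations are
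\[
\dot x=x\xi,\quad\dot y=x^2h^{-1}\eta,\quad\dot\xi=-x^2|\eta|_h^2-\tfrac12x^3\partial_x|\eta|_h^2,\quad\dot\eta=-\tfrac12x^2\partial_y|\eta|_h^2 .
\]
In particular $\dot\xi=-(1-\xi^2)(1+O(x))$. Suppose that a geodesic starts with $\xi\le1/2$ and $x$ small. Then $\xi\le-1/2$ after a bounded time, after which $x$ decays exponentially and $\xi\to-1$. Hence
\begin{equation}\label{escape}
\text{its forward $\bar g$-length satisfies }\int_0^\infty x\,dt\le Cx(0).
\end{equation}
Also $\eta$ stays bounded, because $\frac d{dt}|\eta|_h^2=O(x)|\eta|_h^2$. If $X$ is non-trapping, every geodesic enters the open forward invariant set where $x$ is small and $\xi<0$. By compactness,
\begin{equation}\label{nontrap}
\text{geodesic segments with both ends in a given compact set have bounded length.}
\end{equation}

Attach the boundary $\{x=0,\ \xi=\pm1\}$ to the unit cosphere bundle, using the coordinates $(x,y,\eta)$. After division by $x$, the geodesic vector field is smooth and transversal to this boundary. So in the non-trapping case each geodesic, parametrized by $u\in[0,1]$ proportionally to $\bar g$-length, is smooth up to both ends. It depends smoothly on its initial point on $\{x=0,\xi=1\}$.

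\begin{lemma}\label{lem:CH}
If $X$ is Cartan--Hadamard, then $\phi=d+\log(xx')$ is smooth on $X^2$ away from the diagonal.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the manifold with corners of triples $(\gamma,u,u')$, where $\gamma$ is an oriented geodesic and $0\le u'<u\le1$. It has dimension $2n+2$. Put $\pi(\gamma,u,u')=(\gamma(u),\gamma(u'))$. The length of the segment is $\int d\bar\ell/x$, where $\bar\ell$ is $\bar g$-length, and $|dx/d\bar\ell|=1$ at the two ends of $\gamma$. So the length plus $\log(xx')$ is smooth on $\mathcal G$. All geodesics minimize. By the last claim of Lemma~\ref{lem:dist} and compactness, every off-diagonal pair is in the image of $\pi$. It therefore suffices to show that $d\pi$ is injective.

A vector in its kernel annihilates $dx$ and $dx'$, so it is tangent to the faces of $\mathcal G$. It gives a variation of the closed segment whose variation field is smooth on $X$ and vanishes at both ends. This field is $O(x)$ for $\bar g$, hence bounded for $g$. Its normal part is a bounded Jacobi field $J$ which vanishes at any finite end. The function $f=|J|^2$ is convex. Near infinity the curvature is close to $-1$, so $f''\ge f$ there, and $f$ tends to $0$ at any infinite end. Thus $J=0$. The vector therefore lies in the span of $\partial_u$ and $\partial_{u'}$, on which $d\pi$ is injective.
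\end{proof}

\subsection{Rescaling}\label{sec:scale}
Fix a chart on $\partial X$. Given $y_0$ and a small $\ep>0$, define coordinates $\hat z=(\hat x,\hat y)$ by
\[
x=\ep\hat x,\qquad y=y_0+\ep h(0,y_0)^{-1/2}\hat y .
\]
Then $g=\hat x^{-2}(d\hat x^2+d\hat y^2+\ep\hat h)$, where $\hat h$ is smooth in $(\ep,y_0,\hat z)$ down to $\ep=0$. Multiply $\hat h$ by a fixed cutoff, equal to $1$ for $|\hat z|\le1$ and to $0$ for $|\hat z|\ge2$. This gives a metric on the whole half-space, which we call the \emph{model} at scale $\ep$.

Add the point at infinity. For $0\le\ep\le2\ep_0$ the models form a compact smooth family of asymptotically hyperbolic metrics on the ball. They can be put in the form \eqref{metric} smoothly in the parameters, since this only requires solving a noncharacteristic first order equation \cite{GL}. Their curvature is $-1+O(\ep)$, so they are Cartan--Hadamard if $\ep_0$ is small.

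By Lemma~\ref{lem:dist} there is $c>0$, independent of $\ep$, with the following property. If $|\hat z|,|\hat z'|\le c$, then the unit balls about $z$ and $z'$, and all minimizing geodesics between these points, lie in $\{|\hat z|<1\}$. There $g$ is the model metric. Now choose
\begin{equation}\label{choice}
y_0=y',\qquad Z=\big(x,\,x',\,h(0,y')^{1/2}(y-y')\big),\qquad\ep=\ep_1:=2|Z|/c .
\end{equation}
Then $(\ep,y_0,\hat z,\hat z')$ are smooth functions on $X^2_0$ near $\FF$, and $\ep,\hat x,\hat x'$ define $\FF,\FL,\FR$. The pair $(\hat z,\hat z')$ stays away from the boundary diagonal. This proves the following principle.

\begin{itemize}
\item[(S)] Suppose that a function of $(z,z')$ is given by a function on the models which is smooth in $(\ep,y_0,\hat z,\hat z')$ away from the boundary diagonal. Then it is smooth on $X^2_0$ near $\FF$, and on $\FF$ it equals its counterpart for $\HH^{n+1}$. The same holds with the diagonal removed on both sides.
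\end{itemize}

Consequently the diagonal of $X^2$ has a symmetric neighbourhood $\Omega$ which avoids the cut locus, and over which $d+\log\varrho$ is smooth on $X^2_0$ away from the lifted diagonal. In the Cartan--Hadamard case we take $\Omega=X^2$. Fix $\delta<1/4$ so that $\Omega$ contains the closure of $\{d\le3\delta\}$. Tangent vectors will be written in local orthonormal frames of the form $x\cdot$(smooth vector fields). Then $\exp_{z'}^{-1}z$ is smooth on $X^2_0$ for $d\le3\delta$. Rescaling with $\ep=x$ and $y_0=y$ also shows that, for small $v$,
\begin{equation}\label{exp}
\exp_{(x,y)}v=(xe^{f_0},\,y+xf),\qquad f_0,f\text{ smooth in }(x,y,v).
\end{equation}

\section{The spectral measure at low energy}\label{sec:low}

We quote the theorem of Mazzeo and Melrose \cite{MM}, as recorded in \cite[Section 3.3]{Gu}. Near the real axis,
\begin{equation}\label{MM}
R(\la)=R_0(\la)+\varrho^sA(\la)+(xx')^sB(\la).
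\end{equation}
Here $R_0$ is holomorphic, conormal to the lifted diagonal, and vanishes to infinite order at $\FL$ and $\FR$. The functions $A\in C^\infty(X^2_0)$ and $B\in C^\infty(X^2)$ are meromorphic, with no poles on $\RR\setminus\{0\}$. The singularity at the diagonal is that of an elliptic parametrix of $L-\la^2$. So the odd part of $R_0$ in $\la$ is smooth and can be moved into $A$, and we may assume that $R_0$ is even.

By \eqref{stone}, formula \eqref{low} holds with
\[
a(\la)=\tfrac i\pi\varrho^{-n/2-i\la}(R-R_0)(-\la)=\tfrac i\pi\big(A(-\la)+r^{n+2i\la}B(-\la)\big).
\]
The first expression is holomorphic near $[-1,1]$. The second is uniformly bounded on a contour around $[-1,1]$, so $a$ is bounded by the maximum principle. This proves Theorem~\ref{thm:main}(i).

Cauchy's estimate gives $|a(\la)-a(-\la)|\le C\la$. Hence, by Lemma~\ref{lem:dist},
\[
|dE_P(\la)|\le C\la\min\big(1,\la(1+d)\big)e^{-nd/2},
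\]
which is the first part of Theorem~\ref{thm:bounds}. On any compact interval in $(0,\infty)$, \eqref{MM} shows that $dE_P$ has the form \eqref{high} with $b_\pm=0$.

To justify Remark~\ref{rem:low}, let $g=e^{2tf}g_{\HH^2}$, with $0\le f\in C_c^\infty$, $f\not\equiv0$, and $t>0$ small. This metric satisfies our hypotheses. As kernels, $R-R_{\HH^2}=-R_{\HH^2}VR$ with $V=s(s-1)(e^{2tf}-1)$. Near the boundary diagonal this is $(xx')^s\tilde B$ with $\tilde B$ smooth. At $s=2$, $\tilde B$ is negative on the boundary diagonal, as its first order term in $t$ shows. By analyticity it is nonzero there for generic $\la\in(0,1)$. For such $\la$,
\[
dE_P(\la)(z,z)=\text{const}+\tfrac{2\la}\pi\Im\big(x^{1-2i\la}\tilde B(z,z)\big)
\]
is not smooth at $x=0$. It would be smooth if $a$ in \eqref{low} were smooth on $X^2_0$.

\section{The resolvent at high energy}\label{sec:res}

In this section $\Re\la\ge\la_0$, $|\Im\la|\le1/4$, and all families are holomorphic in $\la$. We put $\tau=\Re s$ and take $m,\tilde m$ from Lemma~\ref{lem:int}. Everything applies also to the family of models, smoothly in $(\ep,y_0)$. In the collar, with $\gamma=\partial_x\log\sqrt{\det h}$, direct calculation gives
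\begin{equation}\label{conj}
x^{-s-1}(L-\la^2)x^s=-(x\partial_x+1-2i\la)\partial_x-\gamma(x\partial_x+s)+x\Delta_h .
\end{equation}

\subsection{Hadamard's parametrix}
Let $\psi_0$ be a cutoff equal to $1$ on $[0,\delta]$ and supported in $t<2\delta$, and put
\[
G_0=\int_0^\infty\psi_0(t)\,e^{i\la t}\,\frac{\sin t\sqrt L}{\sqrt L}\,dt .
\]
This kernel is symmetric. By finite propagation speed it depends only on the metric within distance $2\delta$ of $z'$. Hadamard's theorem \cite[Section 17.4]{Ho}, after Fourier transformation in $t$, says the following on compact subsets of $\{d<\delta\}$. The kernel of $(L-\la^2)G_0-\Id$ is smooth and rapid, and
\[
G_0\sim\sum_kc_k(z,z')\Big(\frac{\partial}{\partial\la^2}\Big)^k\Gamma,\qquad\Gamma=\frac i4\Big(\frac\la{2\pi d}\Big)^{\frac{n-1}2}H^{(1)}_{\frac{n-1}2}(\la d).
\]
The $c_k$ are real and smooth, and the remainder is $O(|\la|^{-M})$ in $C^M$ once enough terms are taken. The theorem is local and smooth in parameters, so by (S) it holds up to $\FF$. Since $\Gamma$ is the Euclidean outgoing Green function, we have three consequences.

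\begin{itemize}
\item[(H1)] $G_0$, and its derivatives in parameters and along vector fields tangent to the diagonal, are $O(|\la|^Cd^{-n})$.
\item[(H2)] For real $\la$, modulo a rapid smooth kernel, $\la\Im G_0=\la^n\int_{S^n}e^{i\la\omega\cdot\exp_{z'}^{-1}z}\,c\,d\omega$ for a symbol $c(\la,z,z',\omega)$.
\item[(H3)] For $0<d<\delta$, $G_0\sim e^{i\la d}\sum_j\la^{n/2-1-j}u_j(z,z')$.
\end{itemize}

The series in (H3) is formally annihilated by $L_z-\la^2$. This means that
\begin{equation}\label{transport}
Tu_0=0,\qquad iTu_{j+1}=Lu_j,\qquad T=2\nabla d\cdot\nabla-\Delta d .
\end{equation}
These are ordinary differential equations along minimizing geodesics. We use them to extend the $u_j$ up to the cut locus.

\begin{lemma}\label{lem:amp}
The $u_j$ are symmetric. Over $\Omega$, the functions $\varrho^{-n/2}u_j$ are smooth on $X^2_0$ away from the lifted diagonal.
\end{lemma}

\begin{proof}
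Apply $L_{z'}-\la^2$ to the formal series. The result is annihilated by $L_z-\la^2$ and vanishes for $d<\delta$, so it vanishes by uniqueness in \eqref{transport}. Thus the series and its transpose both solve \eqref{transport}. They agree for $d<\delta$, and hence everywhere.

By (S), it remains to prove that $(xx')^{-n/2}u_j$ is smooth off the diagonal of $X^2$ in the Cartan--Hadamard case. By Lemma~\ref{lem:CH}, the vector field $V=x^{-1}\nabla_zd$ is smooth there. Moreover $Vx=-1$ and $\Delta d=-n$ at $x=0$. So $x^{-n/2-1}Tx^{n/2}$ equals $2V$ plus a smooth function. By \eqref{conj}, $x^{-n/2-1}Lx^{n/2}$ has smooth coefficients. Hence \eqref{transport} is a regular equation for $(xx')^{-n/2}u_j$ along a vector field transversal to $\{x=0\}$. By symmetry there is a similar equation transversal to $\{x'=0\}$. By induction on $j$, smoothness propagates from the interior first to $\{x'=0,\,x>0\}$ and then to $\{x=0\}$.
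\end{proof}

Form the Borel--Ritt sum $u=\sum_j(1-e^{-\la/t_j})\la^{n/2-1-j}u_j$, where $t_j\to\infty$ sufficiently fast. We use the same $t_j$ for $X$ and its models. Let $\psi$ be a cutoff equal to $1$ near $0$ and supported in $t<\delta$. Let $\chi\in C^\infty(X^2)$ be symmetric, supported in $\Omega$, and equal to $1$ near the closure of $\{d\le\delta\}$. In the Cartan--Hadamard case take $\chi=1$. Our parametrix is the symmetric kernel
\begin{equation}\label{G}
G=\psi(d)\,G_0+(1-\psi(d))\,\chi\,e^{i\la d}u .
\end{equation}

\begin{lemma}\label{lem:error}
We have $(L-\la^2)G=\Id-E$, where $E=E_0+E_1$ and
\[
E_0=\varrho^s(\varrho\,e+x\,e'),\qquad E_1=\la^{n/2}x^{s+1}x'^s\,e^{i\la\phi}\,e_1 .
\]
Here $e,e'$ are rapid in $C^\infty(X^2_0)$, $\phi=d+\log(xx')$, and $e_1$ is a symbol on $X^2$ supported in $\supp d\chi$.
\end{lemma}

\begin{proof}
Put $E_1=-[L,\chi]e^{i\la d}u$. It has the stated form, since $x^{-s-1}[L,\chi]x^s$ is a first order operator with smooth coefficients. By (H3) and \eqref{transport}, the rest of the error vanishes to infinite order as a formal series in $1/\la$. By \eqref{conj} and (S), $\varrho^{-s}E_0$ is therefore rapid in $C^\infty(X^2_0)$ and vanishes on $\FL$.

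On $\FF$, $E_0$ is the error for $\HH^{n+1}$. This is a function of $d$ alone, and so it is symmetric. Thus $\varrho^{-s}E_0$ also vanishes on $\FF\cap\FR$. By Taylor's theorem it equals $\rho_L(\rho_Re+re')$.
\end{proof}

\subsection{Iteration}
The next lemma is the central point of the proof.

\begin{lemma}\label{lem:nil}
If $X$ is non-trapping, there is $N$ such that $|E_1^N|\le O(|\la|^{-\infty})\,\tilde m$.
\end{lemma}

\begin{proof}
Put $w_0=z$ and $w_N=z'$. The kernel of $E_1^N$ is
\[
\la^{Nn/2}x^{s+1}x'^s\int_{X^{N-1}}e^{i\la S}\prod_{j=1}^Ne_1(w_{j-1},w_j)\prod_{j=1}^{N-1}d\bar g(w_j),
\]
where
\[
S=\sum_{j=1}^N\phi(w_{j-1},w_j)-2\sum_{j=1}^{N-1}\log x(w_j).
\]
The exponential is $O(\prod x(w_j)^{-1/2})$, which is integrable. In each variable $w_j$ we have $x\partial_xS=-2+O(x)$. So outside a compact set $K\subset X^\circ$, independent of $N$, we can integrate by parts repeatedly with $x\partial_x$. No boundary terms arise.

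It remains to consider $w_1,\dots,w_{N-1}\in K$. Suppose that $S$ is stationary in $w_2,\dots,w_{N-2}$. For these $j$,
\[
\nabla_{w_j}d(w_{j-1},w_j)=-\nabla_{w_j}d(w_j,w_{j+1}),
\]
so the segments from $w_1$ to $w_{N-1}$ join up to a single geodesic. Each segment has length at least $\delta$. For large $N$ this contradicts \eqref{nontrap}. So the phase is non-stationary, uniformly by compactness, and the integral is rapid. Finally, $|x^{s+1}x'^s|\le C\tilde m$.
\end{proof}

Let $\cD$ denote either a derivative in a parameter or an operator $Y_z+Y_{z'}$, where $Y$ is a smooth vector field on $X$ tangent to $\partial X$. We write $\cD^\alpha$ for a product of such operators.

\begin{proposition}\label{prop:res}
For $\la_0$ large, $R=G+H$, where $H$ is symmetric and $H=RE$. Each $m^{-1}\cD^\alpha H$ is tame in $L^\infty$. It is rapid in the Cartan--Hadamard case.
\end{proposition}

\begin{proof}
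Consider the Banach space of kernels with norm $\sup|K|/m$. By Lemmas~\ref{lem:int}(b) and~\ref{lem:error}, right multiplication by $E_1$ has tame norm on this space, and right multiplication by $E_0$ has rapid norm. By Lemma~\ref{lem:nil}, right multiplication by $E^N$ has rapid norm. So $E^k$ acts with norm at most $|\la|^C2^{-k/N}$ once $\la_0$ is large.

The singularity of $G$ is integrable by (H1), and elsewhere $|G|\le|\la|^Cm$. Thus $GE$ is tame in our space, and so is
\[
H=\sum_{k\ge1}GE^k .
\]
If $\Im\la>0$, Lemma~\ref{lem:int}(a) shows that $G$ and $E$ are bounded on $L^2$ and that $E^k\to0$ in operator norm. Iterating $R=G+RE$ gives $R=G+H$. This formula continues $R$ to the strip, and it gives $H=GE+HE=RE$.

The operators $\cD$ are tangent to the diagonal and to the boundary diagonal, so they lift to vector fields tangent to all faces of $X^2_0$. Hence $\cD^\alpha G$, $\cD^\alpha E_0$ and $\cD^\alpha E_1$ obey the same bounds as $G$, $E_0$ and $E_1$, up to powers of $|\la|$. Also
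\[
\cD(K_1K_2)=(\cD K_1)K_2+K_1(\cD K_2)+K_1fK_2,
\]
where $f\in C^\infty(X)$ is the logarithmic derivative of the measure. So $\cD^\alpha(GE^k)$ is a sum of $O(k^{|\alpha|})$ products, in each of which at most $|\alpha|$ factors are altered. The differentiated series therefore converges with a tame bound. In the Cartan--Hadamard case $E=E_0$, so every term contains a rapid factor.
\end{proof}

\section{The remainder at infinity}\label{sec:reg}

\subsection{Away from the boundary diagonal}

\begin{lemma}\label{lem:off}
Away from the boundary diagonal, $(xx')^{-s}H$ is smooth on $X^2$ and tame. In the Cartan--Hadamard case it is rapid. For the models this holds smoothly in the parameters.
\end{lemma}

\begin{proof}
In the interior, apply elliptic regularity to $(L_z+L_{z'}-2\la^2)H=E+E^T$. Off the diagonal, $(xx')^{-s}G$ is smooth and tame, so it suffices to consider $k=(xx')^{-s}R$ there.

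Call a function \emph{conormal} if all its derivatives in the parameters, and along vector fields tangent to the faces of $X^2$, are locally tame in $L^\infty$. Off the diagonal we may take $Y$ supported near just one of $z$ and $z'$. So $k$ is conormal by Proposition~\ref{prop:res}. By \eqref{conj},
\[
(x\partial_x+1-2i\la)\partial_xk=f:=\big(x\Delta_h-\gamma(x\partial_x+s)\big)k .
\]
Therefore
\begin{equation}\label{ode}
\partial_xk(x)=\int_0^1t^{-2i\la}f(tx)\,dt .
\end{equation}
Indeed, the only other possible term is a multiple of $x^{2i\la-1}$. For $\Im\la>0$ it is excluded because $x\partial_xk$ is bounded, and \eqref{ode} then holds throughout the strip by analyticity.

If $k,\dots,\partial_x^jk$ are conormal, then so is $\partial_x^jf$, and \eqref{ode} shows that so is $\partial_x^{j+1}k$. Repeating the argument in $x'$ bounds all derivatives of $k$. The Cartan--Hadamard statement follows from \eqref{interp}.
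\end{proof}

\subsection{Near the boundary diagonal}
From now on $\la$ is real. We compare $X$ with its models at all scales.

\begin{proposition}\label{prop:reg}
For large $\la$, $H=\varrho^sA+(xx')^sB$, where $A$ is rapid in $C^\infty(X^2_0)$ and $B$ is tame in $C^\infty(X^2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:off} and a partition of unity, we may work near a point of the boundary diagonal.

\emph{Step 1.} Suppose that two of our metrics, with resolvents $R_1$ and $R_2$, agree near the support of a smooth cutoff $\varphi$. If $\varphi=1$ near $z$ and $z'$, then
\[
(R_1-R_2)(z,z')=-\int R_1(z,w)\,[L,\varphi]R_2(w,z')\,dg(w).
\]
To see this, apply $R_1$ to $(L-\la^2)\varphi R_2(\cdot,z')$ for $\Im\la>0$, and continue analytically. The point $w$ stays away from $z$ and $z'$, and $[L,\varphi]$ gains a factor $x(w)$. By Lemma~\ref{lem:off}, the right side is $(xx')^s$ times the integral of a smooth tame function against $x(w)^{-2i\la}d\bar g$. So $(xx')^{-s}(R_1-R_2)$ is smooth and tame, even at the boundary diagonal.

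\emph{Step 2.} Let $R^\ep=G^\ep+H^\ep$ be the resolvent of the model at scale $\ep$, written in the original variables. If $|\hat z|,|\hat z'|\le c$ and $\ep_0$ is small, then $G^\ep=G$, because both are built from the same piece of the metric. With $y_0$, $Z$ and $\ep_1$ as in \eqref{choice}, it follows that
\begin{equation}\label{scales}
H=(R-R^{\ep_0})+H^{\ep_1}+\int_{\ep_1}^{\ep_0}\ep\partial_\ep H^\ep\,\frac{d\ep}\ep .
\end{equation}
The first term has the form $(xx')^sB$ by Step 1. The second has the form $\varrho^sA$ by Lemma~\ref{lem:off} and (S).

For the third, apply Step 1 in the coordinates $\hat z$ to $R^{\mu\ep}-R^\ep$, $1\le\mu\le2$, and differentiate at $\mu=1$. This gives
\[
\ep\partial_\ep H^\ep=(xx')^s\ep^{-2s}\,\Phi(\ep,Z/\ep),
\]
where $\Phi(\ep,V)$ is smooth and tame for $0\le\ep\le\ep_0$ and $|V|\le c$. We suppress the smooth parameter $y'$. In the coordinates $\hat z$, the operator $\ep\partial_\ep$ becomes a parameter derivative minus the generator of dilations in both variables. Proposition~\ref{prop:res} for the models thus gives $|\Phi|\le O(\la^{-\infty})|V|^{-n}$. Since $V$ has $n+2$ components, $\Phi$ is rapid by \eqref{interp}.

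\emph{Step 3.} Let $\sum\ep^j\Phi_j(V)$ be the Taylor series of $\Phi$ at $\ep=0$. The equation
\[
(j-2s-V\cdot\partial_V)\Psi_j=\Phi_j
\]
has a smooth rapid solution. Indeed, a monomial $V^\alpha$ is handled by dividing by $j-2s-|\alpha|$, which has modulus at least $2\la$. A remainder $f=O(|V|^{j+1})$ is handled by $-\int_0^1t^{2s-j-1}f(tV)\,dt$. By Borel's lemma there is a smooth rapid $\Psi$ with
\[
\Phi=(\ep\partial_\ep-2s-V\cdot\partial_V)\Psi+\Phi^\flat,
\]
where $\Phi^\flat$ vanishes to infinite order at $\ep=0$. Only $|V|\le c/2$ occurs in \eqref{scales}, so we may cut $\Phi^\flat$ off to $|V|<c$. The last term of \eqref{scales} is then $(xx')^s$ times
\[
\Big[\ep^{-2s}\Psi(\ep,Z/\ep)\Big]_{\ep_1}^{\ep_0}+\Big(\int_0^{\ep_0}-\int_0^{\ep_1}\Big)\ep^{-2s}\Phi^\flat(\ep,Z/\ep)\,\frac{d\ep}\ep .
\]
The two terms involving $\ep_0$ are smooth in $Z$, since the vanishing of $\Phi^\flat$ absorbs all powers of $1/\ep$. The two involving $\ep_1$ are $|Z|^{-2s}$ times smooth functions of $|Z|$ and $Z/|Z|$, as the substitution $\ep=|Z|t$ shows. All four are rapid, and $|Z|/r$ is smooth and positive on $X^2_0$. This proves the proposition.
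\end{proof}

\section{The spectral measure at high energy}\label{sec:high}

\subsection{Partition of the identity}
Let $q(z,\zeta)$ be compactly supported, and smooth up to $\partial X$ when $\zeta$ is written in the frames of Section~\ref{sec:scale}. Let $\kappa$ be a cutoff equal to $1$ near $0$, with sufficiently small support. Define
\[
\Op(q)f(z)=\Big(\frac\la{2\pi}\Big)^{n+1}\iint e^{-i\la\zeta\cdot v}\,q(z,\zeta)\,\kappa(|v|)\,f(\exp_zv)\,dv\,d\zeta .
\]
This is a semiclassical pseudodifferential operator with parameter $1/\la$. It has the following properties.

\begin{itemize}
\item[(Q1)] Its kernel is $O(\la^{n+1}(1+\la d)^{-\infty})$ and is supported where $d$ is small. So it is uniformly bounded on every $L^p$. Composition with it, or with its adjoint, preserves the bound $|K|\le Cm$.
\item[(Q2)] These compositions preserve the two classes of kernels in Proposition~\ref{prop:reg}. Indeed, by \eqref{exp} the map $(z,z')\mapsto(\exp_zv,z')$ is smooth on $X^2$ and on $X^2_0$, and it multiplies $x$ and $r$ by smooth positive factors.
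\item[(Q3)] Let $b$ be a symbol, and let $\varphi$ be a real phase such that $\varphi(\exp_zv,z')-\varphi(z,z')$ is smooth near $\supp b$. Then $\Op(q)(e^{i\la\varphi}b)=e^{i\la\varphi}b'$ for a symbol $b'$. The expansion of $b'$ vanishes outside $\supp b$ and wherever $d_z\varphi\notin\supp q$. It equals that of $b$ where $q=1$ near $d_z\varphi$. This is stationary phase at the nondegenerate critical point $v=0$, $\zeta=d_z\varphi$. For composition with $\Op(q)^*$ on the right, replace $d_z\varphi$ by $-d_{z'}\varphi$.
\end{itemize}

For $\varphi=d$, the covectors $-d_{z'}d$ and $d_zd$ are the initial and final directions of the geodesic from $z'$ to $z$.

Using \eqref{escape}, choose $x_1$ so small that a geodesic starting in $\{x\le x_1,\ \xi\le1/2\}$ never joins a pair in $\supp d\chi$. Take a finite partition of unity $p_1,p_2,\dots$ on the unit cosphere bundle such that:
\begin{itemize}
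\item $\supp p_1\subset\{x<x_1,\ \xi<1/2\}$ and $\supp p_2\subset\{x<x_1,\ \xi>-1/2\}$, with $p_1+p_2=1$ for $x\le x_1/2$;
\item for $k\ge3$, $\supp p_k$ is compact in the interior, and no geodesic segment of length at least $\delta$ starts and ends in it.
\end{itemize}
The second condition holds when the supports are small. Otherwise \eqref{nontrap} and compactness would produce a closed geodesic.

Let $\beta\in C_c^\infty(0,\infty)$ equal $1$ on $[1/2,2]$, and put
\[
Q_k(\la)=\Op\big(\beta(|\zeta|)\,p_k(z,\zeta/|\zeta|)\big)\quad(k\ge1),\qquad Q_0(\la)=\Id-\Op(\beta(|\zeta|)).
\]
Replacing $Q_k(\la)$ by $Q_k(\theta\la)$ only replaces $\beta(|\zeta|)$ by $\beta(|\zeta|/\theta)$. Below we write $Q_k=Q_k(\theta\la)$ and treat $\theta\in[2/3,3/2]$ as a smooth parameter.

\begin{proposition}\label{prop:kill}
For each $k$, $|Q_kHQ_k^*|\le O(\la^{-\infty})\,m$.
\end{proposition}

\begin{proof}
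Let $k=0$ or $1$. By (Q3), $E_1Q_k^*$ is $x^{s+1}x'^s$ times a rapid function. For $k=0$ this is because $|d_{z'}d|=1$, and for $k=1$ it is because of the choice of $x_1$. By Lemma~\ref{lem:int}(b),
\[
HQ_k^*=(RE_0)Q_k^*+R(E_1Q_k^*)=O(\la^{-\infty})\,m .
\]

Let $k=2$. The kernel $H$ is symmetric, and transposition reverses $\zeta$. So the same argument gives $Q_2H=O(\la^{-\infty})m$.

Let $k\ge3$. The kernel in question now has compact support in the interior. Let $z'$ and $\theta$ depend arbitrarily on $\la$, and put $U=(HQ_k^*)(\cdot,z')$. This family is tame, and it solves
\[
(L-\la^2)U=f:=(EQ_k^*)(\cdot,z').
\]
By (Q3), the semiclassical wavefront set $\WF(f)$ consists of final directions of segments of length at least $\delta$ that start in $\supp p_k$. By ellipticity and propagation of singularities \cite[Appendix E]{DZ}, $\WF(U)$ lies in the unit cosphere bundle, and it is invariant under the geodesic flow outside $\WF(f)$.

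Follow a geodesic backwards from $\supp p_k$. It never meets $\WF(f)$, by the choice of $p_k$. Since $X$ is non-trapping, it reaches $\{x<x_1/2,\ \xi>1/2\}$. There $Q_2$ is elliptic, and $Q_2U$ is rapid by the case $k=2$. Hence $\WF(U)$ misses $\supp p_k$, and $Q_kU$ is rapid. As $z'$ and $\theta$ were arbitrary, the bound is uniform.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}}
By Section~\ref{sec:low}, (Q2) and a cutoff in $\la$, we may assume that $\la$ is large. Insert $R=G+H$ and \eqref{G} into \eqref{stone}, and compose with $Q_k$ and $Q_k^*$. For a symmetric kernel $K$ we have $Q_k\bar KQ_k^*=(Q_kKQ_k^*)^*$, so complex conjugate terms need no separate treatment.

\emph{The term $H$.} By Proposition~\ref{prop:reg} and (Q2), $Q_kHQ_k^*=\varrho^sA'+(xx')^sB'$, with $A'$ rapid and $B'$ tame. Proposition~\ref{prop:kill} gives $|B'|\le O(\la^{-\infty})r^{-n}$. Since $r^{-n}$ is integrable on $X^2$, $B'$ is rapid by \eqref{interp}. So this term contributes only to $a_\pm$ and $\tilde a_\pm$.

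\emph{The second term of \eqref{G}.} Apply Lemma~\ref{lem:amp} and (Q3) with phase $d$. The contribution is $\la^{n/2}\varrho^{n/2}e^{\pm i\la d}$ times symbols on $X^2_0$. This gives \eqref{bfar}, and also \eqref{bnear} where $d\le1$.

\emph{The first term of \eqref{G}.} Apply (H2) and (Q3) with phase $\omega\cdot v$, where $v=\exp_{z'}^{-1}z$. Modulo a rapid smooth kernel, the contribution is
\[
\la^n\int_{S^n}e^{i\la\omega\cdot v}\,c'(\la,z,z',\omega)\,d\omega ,
\]
where $c'$ is a symbol supported in $d<1$. Here $|v|=d$. Stationary phase on the sphere \cite[Section 1.2]{So} writes the integral as $\sum_\pm e^{\pm i\la d}b_\pm$ with \eqref{bnear}.

This proves Theorem~\ref{thm:main}(ii). In the Cartan--Hadamard case $H=O(\la^{-\infty})m$ by Proposition~\ref{prop:res}. So the same argument works without the $Q_k$, which proves (iii).

All of this is smooth in $\theta=\sigma/\la$, and differentiation in $\la$ at fixed $\sigma$ is $\partial_\la-\theta\la^{-1}\partial_\theta$. Apply this $j$ times to \eqref{high}. Each derivative of $e^{\pm i\la d}$ gives a factor $d$. For the remainders use
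\[
\varrho^{n/2}|\log\varrho|^j+(xx')^{n/2}|\log(xx')|^j\le C_j(1+d)^je^{-nd/2},
\]
which follows from Lemma~\ref{lem:dist} and $xx'=r^2\varrho$. This proves Theorem~\ref{thm:bounds}.\qed

\section{Restriction theorem}\label{sec:restr}

We prove Theorem~\ref{thm:restr}. Put $\vartheta=1/p-1/p'\in(0,1]$.

\subsection{Low energy}
For $\la\le2$, Section~\ref{sec:low} gives $|dE_P(\la)|\le C_\tau\la^2\varrho^\tau$ for every $\tau<n/2$. The kernel $\varrho^\zeta$ maps $L^1$ to $L^\infty$ when $\Re\zeta=0$. It maps $L^2$ to $L^2$ when $\Re\zeta>n/2$, by Lemma~\ref{lem:int}(a). By Stein's interpolation theorem \cite{St}, $\varrho^\tau$ maps $L^p$ to $L^{p'}$ whenever $\tau>(1-\vartheta)n/2$. Such a $\tau<n/2$ exists because $\vartheta>0$.

\subsection{High energy}
Let $\la\ge2$. Since $dE_P(\la)\ge0$, the Cauchy--Schwarz inequality reduces the problem to bounding $Q\,dE_P(\la)Q^*$ for each $Q=Q_k(\la)$. Take $\beta_0\in C_c^\infty(3/4,4/3)$ with $\beta_0(1)=1$, and put
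\[
T(\mu)=\beta_0(\mu/\la)\,Q\,dE_P(\mu)\,Q^*,\qquad\ell=1+\la d .
\]
Theorem~\ref{thm:bounds} gives, for every $M\ge0$,
\[
|\partial_\mu^MT|\le C_M\,\la^n\ell^{-n/2}e^{-nd/4}\,(\ell/\la)^M .
\]
Choose a Schwartz function $f$ with $\hat f=1$ near $0$ and $f(0)=0$. Put $f_j(\mu)=2^j\la^{-1}f(2^j\mu/\la)$ for $j\ge0$, and $f_{-1}=0$. Let $D_j=((f_j-f_{j-1})*T)(\la)$, so that $T(\la)=\sum_{j\ge0}D_j$. For $j\ge1$ all moments of $f_j-f_{j-1}$ vanish. Taylor's theorem therefore gives
\[
|D_j|\le C_M\,\la^n\ell^{-n/2}e^{-nd/4}\min\big(1,(2^{-j}\ell)^M\big).
\]

Consider the partial sums of $\sum_j2^{j\zeta}D_j$. For $\Re\zeta=\gamma\ge n/2$, their kernels are bounded by $C\la^n\ell^{\gamma-n/2}e^{-nd/4}\le C\la^{n/2+\gamma}$. For $\Re\zeta=-1$, they have the form $Q\,F(P)\,Q^*$, where
\[
|F(\mu)|\le C\la^{-1}\sum_j\big|f(2^j(\la-\mu)/\la)\big|\le C\la^{-1}
\]
because $f(0)=0$. Interpolate to $\zeta=0$ and pass to the limit. With $\vartheta=1/(1+\gamma)$ we get
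\[
\|T(\la)\|_{L^p\to L^{p'}}\le C\la^{-(1-\vartheta)+\vartheta(n/2+\gamma)}=C\la^{n\vartheta/2}.
\]
As $\gamma$ ranges over $[n/2,\infty)$, this is the required estimate for $p_c\le p<2$. For $p<p_c$, interpolate between $p_c$ and the bound $\|T(\la)\|_{L^1\to L^\infty}\le C\la^n$.\qed

\section{Spectral multipliers}\label{sec:mult}

We prove Theorem~\ref{thm:mult}. It suffices to write $F(\alpha P)=A+B$ with uniform bounds, where $A$ is bounded on $L^1$ and on $L^2$, and $B$ maps both $L^1$ and $L^2$ to $L^2$. The operator $L$ has finitely many eigenvalues $-\mu_i^2$, and the eigenfunctions are bounded \cite[Section 3.3]{Gu}. So Theorem~\ref{thm:restr} with $p=1$ gives
\begin{equation}\label{12}
\|f(\sqrt L)\|^2_{L^1\to L^2}\le C\int_0^\infty|f(\la)|^2(1+\la)^n\,d\la+C\sum_i|f(i\mu_i)|^2 .
\end{equation}

First let $F$ be even and supported in $[-2,2]$, with $\|F\|_{H^\nu}=1$. Take a Littlewood--Paley decomposition $F=\sum_{l\ge0}F_l$, with $\hat F_l$ even and supported in $|t|\le2^l$. Since $F$ has compact support, $\int|F_l|^2(1+|\la|)^n\,d\la\le C2^{-2l\nu}$. For $f=F_l(\alpha\,\cdot)$, the integral in \eqref{12} is therefore $O(\alpha^{-n-1}2^{-2l\nu})$.

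Let $A=\sum_{2^l\alpha\le1}F_l(\alpha\sqrt L)$. The $l$th kernel is supported in $d\le2^l\alpha\le1$, and $|F_l(i\alpha\mu_i)|\le C\|\hat F_l\|_1\le C2^{-l(\nu-1/2)}$. By \eqref{12} and the Cauchy--Schwarz inequality, the $l$th term has norm $O(2^{-l(\nu-(n+1)/2)})$ on $L^1$. So $A$ is bounded on $L^1$, and by symmetry and interpolation on $L^2$.

The remainder $B$ is then bounded on $L^2$. On the continuous spectrum it is the sum over $2^l\alpha>1$, whose $L^1\to L^2$ norm is $O(\alpha^{\nu-(n+1)/2})=O(1)$. On the eigenspaces it is a finite rank operator with bounded coefficients. This settles the even case.

For general $F$, let $\psi_1$ be an even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A dyadic partition of unity gives
\[
F(|\la|)=F(0)\psi_1(\la)+\sum_{k\ge-1}F^{(k)}(2^k\la),
\]
with $F^{(k)}$ even and supported in $1/2\le|\la|\le2$. Since $\nu>1$, scaling and the embedding $H^\nu\subset C^{1/2}$ give $\|F^{(k)}\|_{H^\nu}\le C2^{-k/2}$. The even case applies to the first term and to all terms with $2^k\alpha\le1$. The other terms add up to a bounded function of $P$ supported in $[0,2]$, which maps $L^1$ to $L^2$ by \eqref{12}.\qed

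\end{document}
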